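\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cbarone}{\overline{c}_{1}^{2}}
\newcommand{\cbartwo}{\overline{c}_{2}}

\title[A tetrahedron and \(24\) lines on the Schur quartic]
{The \((24_4,32_3)\)-configuration on the Schur quartic\\
from a regular tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

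\begin{abstract}
Naskr\k{e}cki and Pokora found \(24\) lines on the Schur quartic which meet
only in \(32\) triple points and have logarithmic Chern slope \(14/5\). We
give a short proof of their theorem that needs neither a list of the lines
nor an intersection test for any pair of them. The lines are the graphs of
the linear maps preserving the vertex form and the edge form of a regular
tetrahedron. The four faces account for the triple points, the six edges
account for the intersections with the other \(24\) lines of the first kind,
and the edge form gives a sextic surface that cuts out the configuration.
\end{abstract}

\maketitle

\section{Introduction}

An arrangement of curves on a surface has two logarithmic Chern numbers, and
arrangements for which their ratio is large are hard to find. Naskr\k{e}cki
and Pokora asked whether this ratio is bounded by \(8/3\) for transversal
arrangements of rational curves~\cite[Problem~2.13]{NPgeo}. They later found
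a counterexample on Schur's quartic~\cite{Schur}, the K3 surface
\[
 X=\{x_0^4-x_0x_1^3=x_2^4-x_2x_3^3\}\subset\PP^3_{\CC}.
\]
Write \(H\) for its hyperplane class and \(\alpha\) for its automorphism
\(\operatorname{diag}(1,1,i,i)\). The purpose of this note is to give a
simpler proof of their result.

\begin{theorem}[{\cite[Theorem~1.2]{NP}}]\label{thm:main}
The surface \(X\) contains \(24\) distinct lines, each defined over
\(\QQ(\sqrt{-3})\), whose sum \(D\) satisfies the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The divisor \(D\) is connected, and its singularities are \(32\)
ordinary triple points, four on every line.
\item The divisors \(D\) and \(\alpha(D)\) share no line, and together they
consist of all \(48\) lines of the first kind on \(X\). The singularities of
\(D+\alpha(D)\) are the \(32\) triple points of each summand and \(144\)
ordinary double points in which the two summands meet.
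\item The divisor \(D\) is linearly equivalent to \(6H\).
\item If \(\pi\colon Y\to X\) blows up the triple points of \(D\) and
\(B=(\pi^{-1}D)_{\mathrm{red}}\), then \(B\) is semistable, \(K_Y+B\) is big,
and
\[
 \cbarone(Y,B)=112,\qquad \cbartwo(Y,B)=40,\qquad E(Y,B)=\frac{14}{5}.
\]
\end{enumerate}
\end{theorem}

The proof in~\cite{NP} starts from a table of the \(24\) lines. It evaluates
\(120\) coefficients and \(276\) determinants, and part~(ii) requires further
intersection computations, a comparison with a known list of lines, and a
resultant computation. H\"ohn~\cite{Hoehn} labels the lines of that table by
the roots of \(D_4\). Once the action of three automorphisms on the table has
been checked, he reduces the incidence test for \(D\) to four determinants and
one concurrency. Nurowski~\cite{Nurowski} uses this labeling to relate \(D\)
to the Reye configuration. Dolgachev and Pokora~\cite{DP} reach the same
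incidence graph from the geometry of the Maschke and Burkhardt groups, on a
six-fold cover of a desmic quartic which they then identify with \(X\).

Our proof is independent of these works. The equation of \(X\) is
\(\varphi(u)=\varphi(v)\), where the binary quartic \(\varphi\) vanishes at
the vertices of a regular tetrahedron. The graph of any linear map preserving
\(\varphi\) is a line on \(X\), and we take for \(D\) the graphs of the maps
which also preserve the sextic \(\psi\) vanishing at the midpoints of the
edges. The graphs through a point form a coset of the stabilizer of a vector,
so all incidences can be read from the rotation axes of the tetrahedron. The
equation \(\psi(u)=\psi(v)\) cuts out \(D\), which gives both \(D\sim6H\) and
connectedness. A parity argument shows that the graphs are of the first kind.

Several ingredients are well known. The tetrahedral forms are treated by
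Klein~\cite{Klein}. The description of the lines on a surface
\(\varphi(u)=\varphi(v)\) is classical, see~\cite[Section~3]{BS}
and~\cite[Section~9]{DIS}; we reprove the case we need in
Lemmas~\ref{lem:lines} and~\ref{lem:tetrahedron}. The union of the graphs of
a finite linear group is known in invariant theory as its separating variety,
and the intersections of its components and its presentation as a complete
intersection are used by Dufresne~\cite[Section~3]{Dufresne}. The group \(W\)
below occurs in~\cite{Hoehn} as a group of symmetries of \(D\).
Nurowski~\cite[Section~4]{Nurowski} divides the \(48\) lines into three
complete intersections by means of the Hessian of \(\varphi\), much as we
divide them into two by means of \(\psi\). The treatment of the \(16\) lines
of the second kind and the final evaluation of the two Chern numbers are
already short in~\cite{NP}, and there we repeat the original arguments.

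\section{Logarithmic conventions}

We use the terminology of~\cite{NP}. A \emph{transversal arrangement} on a
smooth complex projective surface \(S\) is a connected union \(C\) of smooth
curves whose singular points are ordinary, that is, the curves through each
point have distinct tangents. The condition on tangents is automatic for
lines. Let \(\pi\colon Y\to S\) blow up the points of multiplicity at least
three, and let \(B=(\pi^{-1}C)_{\mathrm{red}}\). With \(e\) denoting the
topological Euler characteristic, one sets
\[
 \cbarone(Y,B)=(K_Y+B)^2,\qquad \cbartwo(Y,B)=e(S\setminus C).
\]
When \(\cbartwo>0\), the \emph{slope} is \(E(Y,B)=\cbarone/\cbartwo\). The
simple normal crossing divisor \(B\) is \emph{semistable} if each of its
rational components contains at least two singular points of \(B\).

\section{The Schur quartic and the tetrahedron}

\subsection{The lines on the surface}

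Let \(V=\CC^2\), write the points of \(\PP^3=\PP(V\oplus V)\) as \([u:v]\),
and put \(\varphi(x,y)=x(x^3-y^3)\). Then \(X=\{\varphi(u)=\varphi(v)\}\).
As \(\varphi\) has no repeated factor, its gradient vanishes only at the
origin. Thus \(X\) is a smooth quartic, and so \(K_X=0\), \(H^2=4\) and
\(e(X)=24\). Set
\[
 G=\{g\in\GL(V):\varphi\circ g=\varphi\},\qquad
 L_g=\{[u:gu]:u\in V\setminus\{0\}\}.
\]
The group \(G\times G\) acts on \(X\) by projective automorphisms.

\begin{lemma}\label{lem:lines}
The lines on \(X\) are the graphs \(L_g\), \(g\in G\), and the \(16\) lines
\(\PP(\CC a\oplus\CC b)\), where \([a]\) and \([b]\) are zeros of \(\varphi\).
\end{lemma}

\begin{proof}
These lines clearly lie on \(X\). Conversely, let \(\PP(\Lambda)\subset X\)
be a line, and let \(p,q\colon\Lambda\to V\) be the projections. The binary
quartic \(\varphi\circ p=\varphi\circ q\) has four simple zeros exactly when
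\(p\) is invertible, and likewise for \(q\). So either both maps are
invertible, and \(\Lambda\) is the graph of \(qp^{-1}\in G\), or neither is,
and \(\Lambda=\CC a\oplus\CC b\) for some \(a,b\ne0\). In the second case
\(s^4\varphi(a)=t^4\varphi(b)\) for all \(s,t\), so
\(\varphi(a)=\varphi(b)=0\).
\end{proof}

\subsection{The choice of 24 lines}

Let \(\omega=e^{2\pi i/3}\) and \(K=\QQ(\omega)=\QQ(\sqrt{-3})\). In the
coordinate \(z=y/x\) on \(\PP(V)\), the zeros of \(\varphi\) are
\(\infty,1,\omega,\omega^2\). Identify \(\PP(V)\) with the unit sphere by
stereographic projection in the coordinate \(z/\sqrt2\). The zeros become the
north pole and three equally spaced points at height \(-1/3\), which are the
vertices of a regular tetrahedron. We project its face centers and edge
midpoints radially to the sphere. Its rotation group
\(T\subset\PGL(V)\) is isomorphic to \(A_4\). The stabilizer in \(T\) of a
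point has order \(3\) at the four vertices and the four face centers, has
order \(2\) at the six edge midpoints, and is trivial elsewhere.

\begin{lemma}\label{lem:tetrahedron}
The map \(G\to\PGL(V)\) has image \(T\) and kernel \(\langle iI\rangle\). In
particular, \(|G|=48\).
\end{lemma}

\begin{proof}
A linear map which permutes the vertices multiplies \(\varphi\) by a
constant, so exactly four of its scalar multiples lie in \(G\). A M\"obius
transformation is determined by its effect on the vertices, and \(T\)
realizes all even permutations. An odd permutation is induced by an
orientation-reversing isometry of the sphere, so it replaces the cross-ratio
of the vertices by its complex conjugate. This cross-ratio is not real, since
the vertices do not lie on a circle. Hence no M\"obius transformation induces
an odd permutation.
\end{proof}

Let \(\psi\) be a binary sextic with simple zeros at the six edge midpoints.
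Since \(G\) permutes these points, there is a character
\(\varepsilon\colon G\to\CC^*\) with \(\psi\circ g=\varepsilon(g)\psi\). We
define
\begin{equation}\label{eq:D}
 W=\ker\varepsilon,\qquad D=\sum_{g\in W}L_g .
\end{equation}

\begin{lemma}\label{lem:W}
One has \(G=W\sqcup iW\) and \(W\subset\GL_2(K)\). Thus \(D\) consists of
\(24\) distinct lines, each defined over \(K\).
\end{lemma}

\begin{proof}
The element \(r=\operatorname{diag}(1,\omega)\) of \(G\) fixes the vector
\((1,0)\). This vector represents the south pole, a face center, so
\(\psi(1,0)\ne0\) and therefore \(\varepsilon(r)=1\). The vertices are
\(K\)-rational, so \(T\subset\PGL_2(K)\). It follows that all
\(G\)-conjugates of \(r\) lie in \(W\cap\GL_2(K)\).

The group \(A_4\) is generated by the conjugates of any element of order
three. By Lemma~\ref{lem:tetrahedron}, every \(g\in G\) is therefore of the
form \(i^kw\) with \(w\in W\cap\GL_2(K)\). Now
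\(\varepsilon(g)=i^{6k}=(-1)^k\), and both assertions follow.
\end{proof}

\subsection{Incidences and stabilizers}

For a nonzero vector \(u\in V\), let \(G_u=\{g\in G:gu=u\}\). For
\(g,h\in G\) we have
\begin{equation}\label{eq:incidence}
 [u:gu]\in L_h\iff hu=gu\iff h\in gG_u .
\end{equation}

\begin{lemma}\label{lem:stabilizers}
The orders of \(G_u\) and \(G_u\cap W\) are as follows.
\begin{center}
\upshape
\begin{tabular}{@{}lccc@{}}
\toprule
position of \([u]\) & face center & edge midpoint & any other point\\
\midrule
\(|G_u|\) & \(3\) & \(2\) & \(1\)\\
\(|G_u\cap W|\) & \(3\) & \(1\) & \(1\)\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
Each element of the stabilizer \(T_{[u]}\) has exactly one lift to \(\GL(V)\)
that fixes \(u\). This lift multiplies \(\varphi\) and \(\psi\) by constants.
Evaluation at \(u\) shows that it preserves whichever of the two forms does
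not vanish there. Hence \(G_u\cong T_{[u]}\) unless \([u]\) is a vertex, and
\(G_u\subset W\) unless \([u]\) is an edge midpoint.

To treat these two exceptions, let \(I\ne g\in G_u\). As \(g\) has finite
order, there are coordinates \(\xi,\eta\) in which \(u=(1,0)\) and
\(g=\operatorname{diag}(1,\lambda)\), with \(\lambda\ne1\). A form of degree
\(d\) with a simple zero at \([u]\) contains the monomial \(\xi^{d-1}\eta\),
so \(g\) does not preserve it. Applied to \(\varphi\), this shows that
\(G_u\) is trivial at a vertex. Applied to \(\psi\), it shows that
\(G_u\cap W\) is trivial at an edge midpoint.
\end{proof}

\begin{proposition}\label{prop:incidence}
The singularities of \(D\) are \(32\) ordinary triple points, four on every
line.
\end{proposition}

\begin{proof}
Let \(g\in W\). By~\eqref{eq:incidence}, exactly \(|G_u\cap W|\) lines of
\(D\) pass through the point \([u:gu]\) of \(L_g\). So \(L_g\) carries one
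triple point for each face and no other singular point of \(D\). The total is
\(24\cdot4/3=32\).
\end{proof}

\section{The two halves and the lines of the first kind}

\begin{proposition}\label{prop:halves}
One has \(D+\alpha(D)=\sum_{g\in G}L_g\). The singularities of this reduced
divisor are \(32\) triple points on each summand and \(144\) ordinary double
points in which the summands meet.
\end{proposition}

\begin{proof}
Since \(\alpha(L_g)=L_{ig}\), the lines of \(\alpha(D)\) are indexed by
\(iW=G\setminus W\). Now apply~\eqref{eq:incidence} and
Lemma~\ref{lem:stabilizers} to a point \([u:gu]\), where \(g\in G\). If
\([u]\) is a face center, the point lies on three graphs, all from the same
coset of \(W\). If \([u]\) is an edge midpoint, it lies on two graphs, one
from each coset. Otherwise it lies on \(L_g\) alone. This gives
\(24\cdot4/3=32\) triple points for each coset and \(24\cdot6=144\) double
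points.
\end{proof}

A plane containing a line \(\ell\subset X\) cuts \(X\) in \(\ell\) and a
residual cubic. The line is of the \emph{second kind} if every point in which
it meets a smooth residual cubic is a flex of that cubic. All other lines are
of the \emph{first kind}; see~\cite[Definition~2.1]{RS}
and~\cite[Remark~4.2]{NP}.

\begin{proposition}\label{prop:kinds}
The lines of the first kind on \(X\) are exactly the \(48\) graphs \(L_g\).
\end{proposition}

\begin{proof}
The group \(G\times G\) is transitive on the graphs. It is also transitive on
the other \(16\) lines of Lemma~\ref{lem:lines}, because \(T\) is transitive
on the vertices. It suffices to examine one line of each family.

A plane through \(L_I\) consists of the points \([w+ta:w-ta]\), where
\(a\in V\setminus\{0\}\) is fixed and \([w:t]\in\PP(V\oplus\CC)\). The quartic
\(\varphi(w+ta)-\varphi(w-ta)\) is odd in \(t\). Removing the line
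\(L_I=\{t=0\}\) therefore leaves a cubic of the form
\[
 c(w)+t^2\,l(w)=0,\qquad \deg c=3,\quad \deg l=1 .
\]
For \(a=(1,0)\) this is \(y^3=4x(x^2+t^2)\), so smooth residual cubics exist.
Take any smooth one, and let \([w_0:0]\) be a point where it meets \(L_I\).
On the line \(\{[sw_0:t]\}\) its equation restricts to \(l(w_0)\,st^2\), which
is nonzero because a smooth cubic contains no line. So this line has contact
of order exactly two at \([w_0:0]\). It is the tangent, and the point is not
a flex. Hence \(L_I\) is of the first kind.

For the other family we argue as in~\cite[Remark~4.2]{NP}. The planes through
\(\{x_0=x_2=0\}\) are given by \((x_0,x_2)=(\lambda t,\mu t)\), with
\([\lambda:\mu]\) fixed, and the residual cubics are
\[
 (\lambda^4-\mu^4)t^3-\lambda x_1^3+\mu x_3^3=0 .
\]
The smooth ones are Fermat cubics up to scaling of the coordinates, so their
points on \(t=0\) are flexes. This line is of the second kind.
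\end{proof}

\section{The sextic equation and the log surface}

\begin{proposition}\label{prop:sextic}
The divisor \(D\) is cut out on \(X\) by the equation \(\psi(u)=\psi(v)\). In
particular, \(D\sim6H\) and \(D\) is connected.
\end{proposition}

\begin{proof}
The form \(\psi(u)-\psi(v)\) does not vanish identically on \(X\), since it
equals \(2\psi(u)\) on \(L_{iI}\). Its divisor on \(X\) is effective of degree
\(6\cdot4=24\), and by~\eqref{eq:D} it contains the \(24\) lines of \(D\). So
it equals \(D\). Finally, an effective ample divisor on a smooth projective
surface is connected~\cite[Corollary~III.7.9]{Hartshorne}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:W} and Propositions~\ref{prop:incidence}, \ref{prop:halves},
\ref{prop:kinds} and~\ref{prop:sextic} give everything except~(iv). Let
\(D'\) be the strict transform of \(D\), and let \(\cE\) be the sum of the
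\(32\) exceptional curves. Then \(B=D'+\cE\) has simple normal crossings. It
has four singular points on each component of \(D'\) and three on each
component of \(\cE\), so it is semistable.

From \(K_Y=\cE\) and \(\pi^*D=D'+3\cE\) we get
\[
 K_Y+B=\pi^*D-\cE,\qquad 3(K_Y+B)=2\pi^*D+D'.
\]
The second identity shows that \(K_Y+B\) is big, since \(D\) is ample and
\(D'\) is effective. The first gives \(\cbarone(Y,B)=36\cdot4-32=112\).
Topologically, \(D\) is obtained from \(24\) spheres by gluing \(32\) triples
of points, so
\[
 \cbartwo(Y,B)=e(X)-e(D)=24-(2\cdot24-2\cdot32)=40 .
\]
The slope is \(112/40=14/5\).
\end{proof}

\section{Further remarks}

\begin{remark}
The proof did not need the coefficients of \(\psi\), but they are easy to
find. The half-turn exchanging the vertices \(\infty\) and \(1\) is
\(z\mapsto(z+2)/(z-1)\), with fixed points \(1\pm\sqrt3\). The edge midpoints
are therefore the numbers \(\omega^k(1\pm\sqrt3)\), which are the roots of
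\(z^6-20z^3-8\). Thus \(D\) is the complete intersection of \(X\) with the
sextic surface
\[
 8x_0^6+20x_0^3x_1^3-x_1^6=8x_2^6+20x_2^3x_3^3-x_3^6 .
\]
Changing the sign of one side gives \(\alpha(D)\).
\end{remark}

\begin{remark}
Since \(i\notin K\), Lemma~\ref{lem:W} gives \(W=G\cap\GL_2(K)\). So \(D\) is
the sum of all lines of the first kind that are defined over \(K\). The
\(24\) lines listed in~\cite[Appendix~A]{NP} are graphs defined over \(K\),
and hence they form the same divisor. The extremality of the slope and the
ball quotient structure obtained in~\cite[Section~6]{NP} are separate results,
which we have not revisited. Their proofs use no information about \(D\)
beyond Theorem~\ref{thm:main}, so they too become independent of the tables.
\end{remark}

\end{document}
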